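# Absence of dynamical arrest and activated relaxation for the stochastic β-relaxation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic β-relaxation equation of glass theory, a reaction-diffusion equation with unbounded quadratic memory, forced by spatial white noise on $\mathbb R^d$, $d\le3$. We construct its solution and prove that, almost surely and at every temperature, $g(x,t)\sim-B(x)t^b$ as $t\to\infty$, with $B$ continuous and everywhere positive. Thus arbitrarily weak disorder removes the mode-coupling glass transition, as Rizzo and Voigtmann observed numerically. We also prove the crossover of the relaxation time from a power law to an activated law, identify the activation constant, and show that typical local relaxation times grow doubly exponentially.

*Keywords*: unbounded delay, comparison principle, mode-coupling theory, von Schweidler law, white noise.

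## 1. Introduction

The subject of this paper is the large-time behaviour of the equation
$$\partial_t\int_0^t g(x,t-s)g(x,s)\,ds-\lambda g(x,t)^2=\alpha\Delta g(x,t)+\sigma+\varepsilon\xi(x),\qquad \lim_{t\to0}t^ag(x,t)=1,\tag{1.1}$$
for $x\in\mathbb R^d$, $d\in\{1,2,3\}$. Here $0<\lambda<1$, $\alpha,\varepsilon>0$, $\sigma\in\mathbb R$, and $\xi$ is a time-independent Gaussian white noise. The exponents $a\in(0,1/2)$, $b>0$ and $\gamma$ are defined by
$$\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\lambda,\qquad \gamma=\frac1{2a}+\frac1{2b}.$$

For $\varepsilon=0$, (1.1) is Götze's β-scaling equation of mode-coupling theory [6]. The unknown measures the deviation of a density correlation from its plateau, and $\sigma$ is proportional to $T_c-T$. That theory predicts the von Schweidler law $g\sim-B_*|\sigma|^{b\gamma}t^b$ for $\sigma<0$, and a finite limit for $\sigma\ge0$. The latter behaviour, called dynamical arrest, is not observed in real liquids at $T_c$.

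Following the static analysis in [4], Rizzo [11,12,13] derived (1.1) as the correction to mode-coupling theory due to long-wavelength fluctuations. It is known as the *stochastic β-relaxation* equation. See [19] for a microscopic derivation, [9,16] for comparisons with simulations, and [10] for the related role of rare droplets at disordered spinodals.

The central prediction is that (1.1) is never arrested. From numerical solutions in three dimensions, Rizzo and Voigtmann [15] found that
$$g(x,t)\sim-B(x)t^b,\qquad B(x)>0,\qquad\text{for all }x\text{ and all }\sigma.\tag{1.2}$$
They also found that the relaxation time $\tau=(\mathbb EB)^{-1/b}$ passes from power-law to exponential-like growth as $\sigma$ increases. The model without the Laplacian was analysed in [14], but there the points are independent and some remain arrested. The rigorous theory in [3,7] concerns finitely many correlators with regular initial data and no disorder. To our knowledge, neither (1.2) nor the solvability of (1.1) has been proved before.

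We prove both. We also show that
$$\tau\sim B_*^{-1/b}|\sigma|^{-\gamma}\quad(\sigma\to-\infty),\qquad \log\tau\sim\frac{I_d\,\alpha^{d/2}}{b\,(1-\lambda)^{d/4}}\,\frac{\sigma^{2-d/4}}{\varepsilon^2}\quad(\sigma\to+\infty),$$
where $I_d\in(0,\infty)$ is given by a variational problem depending only on $d$. The power $2-d/4$ is the one in the Ginzburg criterion of [11].

The proofs rest on the observation that, on functions nonincreasing in time, (1.1) is quasimonotone in the sense used for delay equations [18]. The natural comparison functions, however, are not ordered with the solution in the remote past. We modify them there and absorb the error in a strict inequality, a device used by Faria [2, proof of Theorem 3.1] for cooperative systems with infinite delay.

Section 2 introduces the phase space and the comparison principles. Section 3 gives existence and uniqueness among solutions that are nonincreasing in time and satisfy a growth condition. Section 4 contains the main deterministic result (Theorem 4.1): a solution either converges to an equilibrium or obeys the von Schweidler law everywhere. In Section 5 we apply it to white noise, obtaining (1.2) in Theorem 5.1 and the crossover in Theorem 5.2.

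## 2. Preliminaries: phase space and comparison results

Rescaling $x$, we take $\alpha=1$ until Section 5. We write $D(z,R)$ for open balls, $\bar D(z,R)$ for closed balls, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$$\kappa=1-\lambda,\qquad m=3b/2,\qquad N=1+m/a .$$
Unless stated otherwise, constants $C$ depend only on $d$ and $\lambda$.

Let $\mathcal M$ be the cone of nonincreasing right-continuous functions on $(0,\infty)$ that belong to $L^2(0,1)$. For $g,h\in\mathcal M-\mathcal M$ put
$$\mathcal E[g,h]=(g*h)'-\lambda gh,\qquad\mathcal E[g]=\mathcal E[g,g],$$
where $*$ is convolution on $(0,t)$. This form commutes with dilations of time, and $\mathcal E[1,g]=\kappa g$. For $p,q>-1/2$,
$$\mathcal E[t^p,t^q]=\Lambda(p,q)t^{p+q},\qquad\Lambda(p,q)=\frac{\Gamma(1+p)\Gamma(1+q)}{\Gamma(1+p+q)}-\lambda .$$
Thus $\mathcal E[t^{-a}]=\mathcal E[t^b]=0$. By log-convexity of $\Gamma$, the function $\Lambda(\cdot,q)$ is strictly decreasing for $q>0$. Hence
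$$\Lambda(b/2,b)>0>\Lambda(b,m)>\Lambda(m,m).\tag{2.1}$$

Inequality (2.3) below is a version of a known convexity inequality for nonincreasing kernels; see [20].

**Lemma 2.1.** *(i) Let $k\in\mathcal M$, $\nu_k=-dk$ and $w\in\mathcal M-\mathcal M$. Then $k*w$ is locally absolutely continuous on $[0,\infty)$, vanishes at $0$, and for a.e. $t$*
$$\mathcal E[k,w](t)=\kappa k(t)w(t)+\int_{(0,t)}\big(w(t)-w(t-s)\big)\,d\nu_k(s).\tag{2.2}$$

*(ii) For $g,h\in\mathcal M$ we have $\|\mathcal E[g,h]\|_{L^1(0,T)}\le3\|g\|_{L^2(0,T)}\|h\|_{L^2(0,T)}$ and*
$$\mathcal E[g+h,(g-h)^+]\le\mathbf 1_{\{g>h\}}\big(\mathcal E[g]-\mathcal E[h]\big)\quad\text{a.e.}\tag{2.3}$$

*(iii) Let $h,\varphi\in\mathcal M-\mathcal M$, with $h\in C^1(0,\infty)$ and $\varphi=0$ on $[R/2,\infty)$. For $t>R$,*
$$\mathcal E[h+\varphi]-\mathcal E[h]=2\mathcal E[h,\varphi]=2\int_0^{R/2}h'(t-s)\varphi(s)\,ds .$$
*If $|h'(t)|\le Qt^{b-1}$ for $t\ge R/2$, the modulus of this quantity is at most $4Q\|\varphi\|_1t^{b-1}$.*

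*Proof.* (i) We may assume $w\in\mathcal M$. The formula holds if $k$ or $w$ is constant. So on $(0,T)$ we may assume that $k$ and $w$ are superpositions of indicators $\mathbf 1_{(0,s)}$ and $\mathbf 1_{(0,r)}$, with weights $\nu_k$ and $\nu_w$. For two such indicators,
$$(k*w)'=kw-\mathbf 1_{\{\max(r,s)<t<r+s\}},$$
which is (2.2). Integrating in $t$ and applying Tonelli's theorem gives the general case.

(ii) By (2.2), $\kappa gh-\mathcal E[g,h]\ge0$. Its integral over $(0,T)$ is $\int_0^Tgh-(g*h)(T)$, and the norm bound follows. Next, $(g-h)^+=\max(g,h)-h\in\mathcal M-\mathcal M$ and $\mathcal E[g]-\mathcal E[h]=\mathcal E[g+h,g-h]$. Formula (2.2) now gives (2.3), both where $g(t)>h(t)$ and where $g(t)\le h(t)$.

(iii) For $t>R$, the functions $\varphi$ and $\varphi*\varphi$ vanish, and $(t-s)^{b-1}\le2t^{b-1}$ for $0<s<R/2$. ∎

A function $L$ on $\mathbb R^d$ is *moderate* if $|L(x)|\le K\log^K(3+|x|)$ for some $K$. To accommodate white noise, we write the forcing as $F-\Delta Z$, where the *datum* $X=(F,Z)$ is a pair of continuous moderate functions. The equation becomes
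$$\mathcal E[g]=\Delta(g-Z)+F.\tag{2.4}$$

For $D\subset\mathbb R^d$ open, let $\mathcal C(D)$ be the set of functions $g$ on $\bar D\times(0,\infty)$ such that $g(x,\cdot)\in\mathcal M$ and $x\mapsto g(x,\cdot)$ is continuous into $L^2(0,T)$ for every $T$. An inequality between two such functions that holds almost everywhere holds everywhere.

**Definition 2.1.** A function $g\in\mathcal C(D)$ is a *subsolution* on a time interval if, for a.e. $t$ in it, $\Delta(g(\cdot,t)-Z)\in L^1_{loc}(D)$ and (2.4) holds a.e. in $D$ with $\le$. *Supersolutions* are defined with $\ge$. A *solution* is both, on $(0,\infty)$. A solution on $\mathbb R^d$ is *admissible* if $|g-t^{-a}|\le L(x)(1+t^n)$ for some moderate $L$ and some $n>0$.

If $g$ is a solution and $U=\int_{t_1}^{t_2}(g-Z)\,dt$, then Lemma 2.1(ii) and the interior gradient estimate for Poisson's equation [5] give
$$|\Delta U|\le3\int_0^{t_2}g^2dt+t_2|F|,\qquad|\nabla U(z)|\le C\sup_{D(z,\rho)}\big(\rho^{-1}|U|+\rho|\Delta U|\big).\tag{2.5}$$

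**Lemma 2.2.** *(i) Let $D$ be bounded and $0<t_0<T\le\infty$. Let $g,h\in\mathcal C(D)$ be a subsolution and a supersolution on $(t_0,T)$, with $g+h>0$ on $D$ for all sufficiently small $t$. If $g\le h$ on $\bar D\times(0,t_0)$ and on $\partial D\times(0,T)$, then $g\le h$ on $\bar D\times(0,T)$. Here $F$ may also depend on $t$.*

*(ii) Let $g,h$ be a subsolution and a supersolution on $\mathbb R^d\times(0,\infty)$. Suppose that*
$$|g-A_1t^{-a}|+|h-A_2t^{-a}|\le L(x)(1+t^n),$$
*with $L$ moderate and $0\le A_1<A_2$. Then $g\le h$.*

*Proof.* Put $k=g+h$ and $w=(g-h)^+$. Kato's inequality [8] states that $\Delta u^+\ge\mathbf 1_{\{u>0\}}\Delta u$ in distributions whenever $u,\Delta u\in L^1_{loc}$. Together with (2.3), it gives $\mathcal E[k,w]\le\Delta w$. Integrating in time, in both cases we get
$$(k*w)(t)-\lambda\int_0^tkw\,ds\le\Delta\int_0^tw\,ds\tag{2.6}$$
as distributions in $x$.

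(i) Let $t_1\ge t_0$ be maximal with $w=0$ on $\bar D\times(0,t_1)$, and suppose $t_1<T$. Take $0<\delta<\min(t_1,T-t_1)$ with $k(\cdot,\delta)>0$, and set $W=\int_{t_1}^{t_1+\delta}w\,dt$. Since $k$ is nonincreasing in time, (2.6) yields
$$\Delta W\ge\big(k(\cdot,\delta)-\lambda k(\cdot,t_1)\big)W\ge0 .$$
As $W$ is continuous and vanishes on $\partial D$, we get $W=0$. This contradicts the maximality of $t_1$.

(ii) Here constants may depend on $A_1,A_2,n$. Let $L_R=1+\sup_{\bar D(0,R)}L$ and $|x|\le R$. If $w(x,t)>0$, then $t^{-a}\le CL_R$, and hence $k(x,t)\le k(x,\min(t,1))\le CL_R$. Taking Laplace transforms in (2.6) at a point $p\ge1$, we obtain
$$\Delta\hat w\ge(p\hat k-CL_R)\hat w\ge\big(A_2\Gamma(1-a)p^a-CL_R\big)\hat w .$$
Choose $p=p_R=(C'L_R)^{1/a}$ with $C'$ large, so that $\Delta\hat w\ge\hat w$ on $D(0,R)$. Since $\hat w\le CL_R$, the maximum principle gives
$$\hat w(x,p_R)\le CL_Re^{-R/\sqrt d}\sum_i\cosh x_i .$$
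If $w(x,\cdot)\not\equiv0$, then $\hat w(x,p)\ge\eta e^{-Tp}$ for some $\eta,T>0$. Since $p_R=o(R)$, these bounds are incompatible as $R\to\infty$. ∎

The positivity condition in (i) is automatic when one function is an admissible solution and the other is bounded below near $t=0$. This is the case in all applications in Sections 4 and 5, up to a rescaling.

## 3. Existence and uniqueness

For $z\in\mathbb Z^d$ let $X_z=\max_{\bar D(z,1)}(|F|+|Z|)$, and define
$$c(x)=c_*\sum_{z\in\mathbb Z^d}(1+X_z)e^{-\langle x-z\rangle},$$
where $c_*=c_*(d,\lambda)$ is a large constant. This function is smooth and moderate, and
$$c\ge c_*e^{-2}(1+|F|+|Z|)\ge2(1+|F|+|Z|),\qquad|\nabla c|\le c,\qquad|\Delta c|\le(d+1)c.\tag{3.1}$$
We say that data $X^n$ *converge tamely* to a datum $X$ if they converge locally uniformly and $X^n_z\le L+|z|$ for a constant $L$ independent of $n$ and $z$.

**Theorem 3.1.** *For every datum, (2.4) has a unique admissible solution $g$. It satisfies*
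$$-c-Cc^Nt^m\le g-Z-t^{-a}\le c.\tag{3.2}$$
*If $X^n\to X$ tamely and $x_n\to x$, then $g^n(x_n,t)\to g(x,t)$ at each continuity point $t$ of $g(x,\cdot)$.*

*Proof.* Let $g,\tilde g$ be admissible solutions. Lemma 2.2(ii) gives $g(x,t)\le\tilde g(x,t/\rho)$ for all $\rho>1$. Letting $\rho\downarrow1$ and using symmetry, we get uniqueness. For existence, we construct solutions of nearby equations that are step functions in time.

*Step 1.* For $\delta>0$, let $G(t)=G_n:=\delta^{-a}\Gamma(n+1-a)/n!$ on $[n\delta,(n+1)\delta)$. Gautschi's inequality $(n+1)^{-a}\le\Gamma(n+1-a)/n!\le n^{-a}$ shows that
$$G\le2t^{-a},\qquad G\ge\tfrac12t^{-a}\ \text{ for }t\ge\delta,\qquad G\to t^{-a}\ \text{ as }\delta\to0 .$$
For a step function $g$ with values $g_n$, the value of $(g*g)'$ on the $n$th interval is the coefficient of $\zeta^n$ in $(1-\zeta)(\sum g_n\zeta^n)^2$. Since $\sum G_n\zeta^n=G_0(1-\zeta)^{a-1}$, the function $r=\mathcal E[G]$ has values
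$$r_n=G_0^2\,\frac{\Gamma(n+1-2a)}{\Gamma(1-2a)\,n!}\left(1-\frac{\Gamma(n+1-a)^2}{n!\,\Gamma(n+1-2a)}\right).$$
The first fraction decreases in $n$. The second increases to $1$, because $(n+1-a)^2>(n+1)(n+1-2a)$. Thus $r_n$ is strictly decreasing, and $r_0-r_1\to\infty$ as $\delta\to0$.

Take smooth $F_j,Z_j$ with $|F_j-F|+|Z_j-Z|\le1/j$ on $\bar D(0,j)$, and put $\sigma_j=F_j-\Delta Z_j$. Choose $\delta\le1/j$ so small that $|\sigma_j|\le\min(r_0-r_1,1/(j\delta))$ on this ball. We solve
$$\mathcal E[g]=\Delta g+\sigma_j\mathbf 1_{\{t\ge\delta\}}+r\quad\text{in }D(0,j),\qquad g=G\ \text{ for }t<\delta\text{ and on the boundary}.\tag{3.3}$$
For a step function with decrements $p_n=g_{n-1}-g_n$, this is equivalent to the sequence of Dirichlet problems
$$-\Delta p_n+\lambda p_n^2+2(G_0-\lambda g_{n-1})p_n=\sum_{i=1}^{n-1}p_ip_{n-i}+r_{n-1}-r_n-\sigma_j\mathbf 1_{\{n=1\}},$$
with boundary values $G_{n-1}-G_n>0$. Suppose $p_1,\dots,p_{n-1}\ge0$. Then the right side is nonnegative and $G_0-\lambda g_{n-1}>0$. So $0$ and a large constant are elliptic sub- and supersolutions, and a classical solution $p_n\ge0$ exists. This gives a solution $g^j\in\mathcal C(D(0,j))$ of (3.3).

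*Step 2.* We bound $g^j$, noting that $|F_j|+|Z_j|\le c/2$. For $h=G+Z_j+c$ and $c_*$ large,
$$\mathcal E[h]-r\ge\kappa c^2/4\ge\Delta c+F_j ,$$
so $h$ is a supersolution of (3.3) for $t>\delta$.

Next let $h=G-\omega$, where $\omega=c-Z_j+cy$, $y=A\theta^m$ and $\theta=c^{1/a}t$. Since $\omega$ increases in time, (2.2) gives $\mathcal E[G,\omega]\ge\kappa G\omega$. For $t>\delta$ it follows that
$$\mathcal E[h]-r\le c^2\Big[-\tfrac\kappa2\theta^{-a}(1+y)+3\kappa(1+y)+\Lambda(m,m)y^2\Big].$$
If $\theta^{-a}\ge8$, the bracket is at most $-\kappa(1+y)$. Otherwise $y\ge8^{-m/a}A$, and by (2.1) the same bound holds for $A=A(\lambda)$ large. On the other hand, $\Delta(h-Z_j)+F_j\ge-Cc(1+y)$, with $C$ independent of $c_*$. Thus $h$ is a subsolution for $c_*$ large.

Decreasing $\delta$ if necessary, both barriers are positive for $t<\delta$. Lemma 2.2(i) gives
$$-c-Ac^Nt^m\le g^j-Z_j-G\le c .$$

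*Step 3.* Let $U_j=\int_0^t(g^j-Z_j)\,ds$. Then
$$\Delta U_j=\int_0^t\big(\mathcal E[g^j]-\mathcal E[G]\big)\,ds-tF_j+\min(t,\delta)\sigma_j\tag{3.4}$$
is locally bounded, uniformly in $j$. By Step 2 and the gradient estimate, a subsequence of $U_j$ converges locally uniformly on $\mathbb R^d\times[0,\infty)$. The limit $U$ is concave in $t$. Put $g=Z+\partial_t^+U$.

If $x_j\to x$, concavity gives $g^j(x_j,t)\to g(x,t)$ at continuity points. By dominated convergence this also holds in $L^2(0,T)$. The same argument shows that $g\in\mathcal C(\mathbb R^d)$. Since $\int_0^t\mathcal E[g]=(g*g)(t)-\lambda\int_0^tg^2$, we can pass to the limit in (3.4). Hence $g$ is a solution satisfying (3.2).

Finally, tame convergence implies $c^n\to c$ locally uniformly. The compactness argument above then applies to every subsequence of $g^n$. Each limit solves (2.4) and satisfies (3.2), so it equals $g$. ∎

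## 4. Main result: arrest or von Schweidler decay

From now on $g$ denotes the admissible solution, and
$$H=Z+t^{-a}+2c .$$
By (3.2), $g\le H-1$. We begin with three barrier estimates.

**Lemma 4.1.** *For all $z$ and $t$, $g(z,t)\ge-Cc(z)^N\max(1,t^b)$.*

*Proof.* The function $V=\min(t^{b/2}-t^b,-1)$ belongs to $\mathcal M$ and equals $t^{b/2}-t^b$ for large $t$. By (2.1) and Lemma 2.1(iii), there is $t_0\ge1$ such that
$$\mathcal E[V]\le-\Lambda(b/2,b)t^m,\qquad\mathcal E[V,t^m]\ge0\qquad(t>t_0).$$
Choose $K=Cc(z)^N$ so that $g-Z\ge-K(1+t^m)$ and $1+|F|+|Z|\le K$ on $\bar D(z,1)$. For $Q\ge K(1+t_0^m)$, set
$$h=Z+QV-K|x-z|^2t^m .$$
Then $h\le g$ for $t<t_0$ and on $\partial D(z,1)$. For $t>t_0$,
$$\mathcal E[h]\le\big(-\Lambda(b/2,b)Q^2+5KQ\big)t^m,\qquad\Delta(h-Z)+F\ge-CKt^m .$$
So $h$ is a subsolution for $Q=C'K$ with $C'$ large. Apply Lemma 2.2(i) and evaluate at $x=z$. ∎

**Lemma 4.2.** *There are constants $C_1,C_2$ with the following property. If $T\ge1$ and $g(\cdot,T)\le Z-2C_1c(z)$ on $\bar D(z,1)$, then*
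$$g\le H-(C_2T)^{-b}t^b\quad\text{on }\bar D(z,1/2)\times(0,\infty).$$

*Proof.* Let $C_2=\max(2,40b/\kappa)$, $R=C_2T$ and $P=C_1c(z)$, with $C_1\ge3$ so that $c\le P$ on $\bar D(z,1)$. The function $\chi=(1-|x-z|^2)^2$ satisfies $\Delta\chi\ge-C\chi$ on this ball. Define
$$h=Z-P-P\chi\,(t/R)^b,\qquad\varphi=(g-h)^+\mathbf 1_{\{t<T\}}.$$
Then $h+\varphi\in\mathcal C(D(z,1))$, and $g\le h+\varphi$ both for $t<R$ and on the boundary. By (3.2), $\|\varphi(x,\cdot)\|_1\le5PT$. Lemma 2.1(iii) gives, for $t>R$,
$$\mathcal E[h+\varphi]\ge\tfrac\kappa4P^2+\Big(\kappa-\frac{20b}{C_2}\Big)P^2\chi\,(t/R)^b\ge\tfrac\kappa4P^2+\tfrac\kappa2P^2\chi\,(t/R)^b .$$
Also $\Delta(h-Z)+F\le CP\chi\,(t/R)^b+P$. So $h+\varphi$ is a supersolution for $C_1$ large, and therefore $g\le h$ for $t\ge T$. This proves the assertion for $t\ge T$. For $t<T$ it follows from $g\le H-1$. ∎

**Lemma 4.3.** *Let $0<\beta,\rho\le1$, $R\ge2$ and $T\le\infty$. If $g\le H-\beta t^b$ on $\bar D(z,\rho)\times(0,T)$, then*
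$$g\le H-\beta\frac\rho Re^{-\mu R}t^b\quad\text{on }\bar D(z,R-1)\times(0,T),\qquad\text{where }\mu^2=C\sup_{D(z,R)}c .$$

*Proof.* On the annulus $\rho<r=|x-z|<R$, let
$$\psi=\frac{\rho\sinh\mu(R-r)}{r\sinh\mu(R-\rho)},\qquad h=H-\beta\psi t^b .$$
The function $\psi$ decreases from $1$ to $0$ and solves $\psi''+2\psi'/r=\mu^2\psi$. As $d\le3$, we have $\Delta\psi\ge\mu^2\psi$. Since $c\le Z+2c\le3c$, for $t>1$ we obtain
$$\mathcal E[h]\ge\kappa c^2-Cc\,\beta\psi t^b\ge2\Delta c+F-\beta t^b\Delta\psi=\Delta(h-Z)+F .$$
Moreover $g\le h$ for $t<1$ and on both boundary spheres. Lemma 2.2(i) gives $g\le h$. Finally, taking $\mu\ge1$, we have $\psi\ge(\rho/R)e^{-\mu R}$ for $r\le R-1$. ∎

The next lemma turns two-sided bounds into convergence. It follows the decay-of-oscillation scheme of regularity theory (see e.g. [17]), applied at the point $(x_0,\infty)$.

**Lemma 4.4.** *For $K\ge1$ and $\theta>0$ there is $S_*=S_*(K,\theta)$ with the following property. Suppose that on $\bar D(x_0,1/2)$*
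$$|F|+|Z|\le K,\qquad|g-t^{-a}|\le K(1+t^b),\qquad g\le-t^b/K\ \text{ for }t\ge K .$$
*Then the oscillation of $g/t^b$ on $\mathcal N_S=\{|x-x_0|\le S^{-b/2},\ t\ge S\}$ is at most $4\theta$ for $S\ge S_*$.*

*Proof.* Let $S\ge\max(K,2^{2/b})$, and let $B^-,B^+\in[1/K,2K]$ be the infimum and supremum of $-g/t^b$ on $\mathcal N_S$. Assume $B^+-B^->4\theta$. We find $\eta=\eta(K,\theta)>0$ and $S'=S'(K,\theta,S)$ such that the oscillation on $\mathcal N_{S'}$ is at most $B^+-B^--\eta/8$. A bounded number of repetitions then proves the lemma. In this proof, constants may depend on $K$ and $\theta$.

*Step 1.* For $R\ge4S$ and $|y|\le1$, set
$$\bar g(y,t)=R^{-b}g(x_0+R^{-b/2}y,Rt).$$
This function solves (2.4) with $|\bar F|+|\bar Z|\le KR^{-b}$, and $|\bar g|\le t^{-a}+K(1+t^b)$. Below, $o(1)$ refers to $R\to\infty$ and is uniform for fixed $K,\theta,S$.

Fix $\zeta\in(0,1/4)$ such that $2K|t^b-1|\le\theta/2$ on $[1-\zeta,1+2\zeta]$. Let $A(y)$ be the mean of $\bar g(y,\cdot)$ over $[1,1+\zeta]$. By (2.5), there is $\rho=\rho(K,\theta)\le1/2$ such that $|A(y)-A(0)|\le\theta/2$ for $|y|\le\rho$ and large $R$. Define
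$$(\varsigma,B,J)=\begin{cases}(-1,\ B^-,\ [1+\zeta,1+2\zeta])&\text{if }A(0)\le-(B^-+B^+)/2,\\(+1,\ B^+,\ [1-\zeta,1])&\text{otherwise,}\end{cases}$$
and $w=\varsigma(\bar g+Bt^b)$. Monotonicity in time and the definition of $B^\pm$ give, for $|y|\le\rho$,
$$w\ge\theta\ \text{ on }J,\qquad w\ge0\ \text{ for }t\ge S/R,\qquad\int_0^{S/R}|w|\,dt=o(1).\tag{4.1}$$

*Step 2.* Let $t_J=\max J$ and $\chi_0=(1-|y|^2/\rho^2)^2$, so that $\Delta\chi_0\ge-C_\rho\chi_0$ on $D(0,\rho)$. Fix $P$ with $\kappa P>KC_\rho+1$. We claim that there is a smooth $V\ge0$, zero for $t\le\min J$ and equal to $t^b+P$ for $t\ge2$, such that
$$\mathcal E[t^b,V]\ge KC_\rho V+t^b\qquad(t\ge t_J).\tag{4.2}$$
Start with any $V$ having the other stated properties. By Lemma 2.1(iii), $\mathcal E[t^b,V]=\kappa Pt^b+O(t^{b-1})$, so (4.2) holds for large $t$. Now let $V_1\ge0$ be a nonzero smooth function supported in the interior of $J$. On $[t_J,\infty)$, $V_1$ vanishes, while
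$$\mathcal E[t^b,V_1]=b\int_J(t-s)^{b-1}V_1(s)\,ds$$
is continuous and positive. Adding a large multiple of $V_1$ to $V$ proves the claim.

We also have $V\le Ct^b$ and $|V'|\le Ct^{b-1}$ for all $t$, and $|\mathcal E[V]|\le Ct^b$ for $t\ge t_J$.

*Step 3.* Choose $\delta\in(0,1)$ with $\delta V\le t^b/8$. Put $\chi=\chi_0+\delta$ and
$$h=\bar Z-Bt^b+\varsigma\eta\,(\chi V-t^b/4).$$
Take $\eta>0$ so small that $h$ is nonincreasing in time, $\eta\chi V\le\theta$ on $J$, and $B'=B+\varsigma\eta/4\ge1/(2K)$. For $t>t_J$, using (4.2) and decreasing $\eta$ if necessary,
$$\begin{aligned}\varsigma\big(\mathcal E[h]-\Delta(h-\bar Z)-\bar F\big)&=-2B'\eta\chi\,\mathcal E[t^b,V]+\varsigma\eta^2\chi^2\mathcal E[V]-\eta V\Delta\chi+o(1)t^b\\&\le\Big(-\frac{\eta\delta}{2K}+o(1)\Big)t^b.\end{aligned}\tag{4.3}$$

We have $\varsigma(\bar g-h)=w-\eta(\chi V-t^b/4)-\varsigma\bar Z$. By (4.1), for large $R$ this is nonnegative for $1/4\le t\le t_J$, and on $|y|=\rho$ for all $t\ge1/4$. On $(0,1/4)$ its negative part has integral $o(1)$.

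Replace $h$ on $(0,1/4)$ by $\min(\bar g,h)$ if $\varsigma=1$, and by $\max(\bar g,h)$ if $\varsigma=-1$. The new function lies in $\mathcal C(D(0,\rho))$ and, by Lemma 2.1(iii), still satisfies the bound (4.3). For large $R$, Lemma 2.2(i) gives $\varsigma(\bar g-h)\ge0$. In particular,
$$w\ge\eta t^b/8\qquad\text{for }|y|\le\rho/2,\ t\ge2 .$$
This is the required improvement, with $S'=R\max(2,(2/\rho)^{2/b})$. ∎

We can now state the main result of this section.

**Theorem 4.1.** *For every datum $X$, exactly one of the following holds.*

*(a) The datum is* arrested*: $g(x,t)$ decreases to a continuous function $f(x)=O(e^{|x|})$ that solves $\kappa f^2=\Delta(f-Z)+F$.*

*(b) The datum is* liquid*: $-g(x,t)/t^b\to B(x)$ locally uniformly, where $B$ is continuous and $0<B\le Cc^N$.*

*A bounded datum is arrested if and only if it has a bounded time-independent subsolution. In that case $\sup|f|$ is bounded in terms of $\sup(|F|+|Z|)$.*

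*Proof.* Let $C_0$ be a large constant, and choose $K_0$ with $e^{C_0c(x)}\le K_0e^{|x|}$ for all $x$. The function
$$M(t)=\sup_xe^{-|x|}\big(Z(x)-g(x,t)\big)$$
is nondecreasing, and $M(t)=O(t^b)$ as $t\to\infty$ by Lemma 4.1.

*Step 1.* Suppose that $M\le K_0$ at all times. Then $f=\lim_{t\to\infty}g$ is $O(e^{|x|})$. Since $t^{-1}\int_0^t(g-f)^2\to0$, we have $t^{-1}\int_0^t\mathcal E[g]\to\kappa f^2$, with locally uniform bounds. Averaging (2.4) in time and using (2.5), we obtain (a).

*Step 2.* Otherwise, since $M(t)=O(t^b)$, there is $t_1\ge1$ with $M(t_1)>K_0$ and $M(2t_1)\le2^{b+1}M(t_1)$. Choose $z$ such that
$$Y:=Z(z)-g(z,t_1)>e^{|z|}\max\big(K_0,M(t_1)/2\big).$$
Then $Y\ge e^{C_0c(z)}$, and $|g|\le t^{-a}+CY$ on $D(z,1)\times(0,2t_1]$.

Let $U$ be the mean of $Z-g$ over $(t_1,2t_1)$. We have $U(z)\ge Y$, while $|U|\le CY$ and $|\Delta U|\le CY^2$ on $D(z,1)$. By (2.5) with radius $Y^{-1/2}$, $|\nabla U|\le CY^{3/2}$ on $D(z,1/2)$. Hence
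$$g(\cdot,2t_1)\le Z-Y/2\quad\text{on }\bar D(z,\rho),\qquad\rho=C^{-1}Y^{-1/2}.$$

Put $\beta=(2t_1)^{-b}$ and define $T\ge2$ by $\beta T^b=Y/2$. The last inequality and $g\le H-1$ show that $g\le H-\beta t^b$ on $\bar D(z,\rho)\times(0,T)$. Lemma 4.3 with $R=2$ gives, on $\bar D(z,1)$,
$$g(\cdot,T/2)\le Z+Cc(z)-C^{-1}Y^{1/2}e^{-Cc(z)}\le Z-2C_1c(z),$$
provided $C_0$ is large.

By Lemma 4.2, followed by Lemma 4.3, on every ball we have $g\le H-\beta't^b$ for all $t$ and some $\beta'>0$. Together with (3.2) and Lemma 4.1, this verifies the hypotheses of Lemma 4.4 at every $x_0$. Thus $-g(x,t)/t^b$ has a positive limit as $(x,t)\to(x_0,\infty)$, which proves (b).

*Step 3.* Let $X$ be bounded. A bounded stationary subsolution lies below $g$ by Lemma 2.2(ii), which excludes (b). Conversely, if $X$ is arrested, take $K_0=\sup e^{C_0c}$. Step 2 shows that $f(0)\ge Z(0)-K_0$. Applying this to all translates of $X$, and using (3.2), we obtain the bound on $f$. ∎

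**Corollary 4.1.** *Let $X$ be liquid and $X^n\to X$ tamely. There is $\beta\in(0,1]$ such that $g^n\le H^n-\beta t^b$ on $\bar D(0,1/2)\times(0,\infty)$ for large $n$. In particular $X^n$ is liquid for large $n$. Moreover, $B^n(0)\to B(0)$.*

*Proof.* Choose $T\ge1$ with $g(\cdot,T)\le Z-2C_1c(0)-1$ on $\bar D(0,1)$. By Theorem 3.1, compactness and monotonicity in time, $g^n(\cdot,2T)\le Z^n-2C_1c^n(0)$ on this ball for large $n$. Lemma 4.2 gives the first assertion.

Lemma 4.4 now applies with $K$ independent of $n$. So $-g^n(0,t)/t^b\to B^n(0)$ uniformly in large $n$, and the last assertion follows from Theorem 3.1. ∎

## 5. Application to white noise

### 5.1. Absence of arrest

Let $\Phi$ be the fundamental solution of $-\Delta$, multiplied by a smooth radial cutoff that equals $1$ near the origin and is supported in $D(0,1)$. Then $\Psi=\delta_0+\Delta\Phi$ is smooth and supported in the same ball. In this section $*$ denotes spatial convolution. For $\alpha=1$, equation (1.1) is (2.4) with
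$$F=\sigma+\varepsilon\,\Psi*\xi,\qquad Z=\varepsilon\,\Phi*\xi .$$

Since $d\le3$, we have $\Phi\in H^{1/4}(\mathbb R^d)$. By Kolmogorov's criterion, $W=(\Psi*\xi,\Phi*\xi)$ has a continuous version. It is a stationary Gaussian field whose restrictions to sets at distance greater than $2$ are independent. With $W_z$ defined like $X_z$, Fernique's theorem [1] gives
$$\mathbb P(W_z>u)\le Ce^{-u^2/C}.\tag{5.1}$$
Hence $W$ is almost surely moderate, and $c(0)$ has moments of all orders, bounded uniformly for $|\sigma|,\varepsilon\le1$. The solution is measurable in $\xi$ by the continuity statement of Theorem 3.1, and stationary by uniqueness.

**Theorem 5.1.** *Almost surely, for all $\sigma\in\mathbb R$ and $\varepsilon>0$, equation (1.1) has a unique admissible solution, and*
$$\lim_{t\to\infty}\frac{g(x,t)}{t^b}=-B(x)$$
*locally uniformly, where $B$ is continuous and strictly positive on $\mathbb R^d$. The variable $B(0)$ has all positive moments, and $\mathbb Eg(x,t)\sim-\mathbb EB(0)\,t^b$.*

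*Proof.* We may take $\alpha=1$. Let $\psi_z=e^{-3\langle x-z\rangle}$. If a datum is arrested, testing the equation for $f$ against $\psi_z$ gives
$$\int(F\psi_z-Z\Delta\psi_z)=\int(\kappa f^2\psi_z-f\Delta\psi_z)\ge-\int\frac{(\Delta\psi_z)^2}{4\kappa\psi_z}=-C\quad\text{for all }z.\tag{5.2}$$
For white noise, the left side equals $\sigma\int\psi_0+\varepsilon\xi(\psi_z)$. The Gaussian field $(\xi(\psi_z))_{z\in\mathbb Z^d}$ is stationary, ergodic and nondegenerate, so it is almost surely unbounded below. On this event (5.2) fails for all $\sigma$ and all $\varepsilon>0$, and Theorem 4.1(b) holds.

The remaining assertions follow from Lemma 4.1, (3.2) and dominated convergence. ∎

### 5.2. The crossover

Define
$$I_d=\inf\Big\{\tfrac12\|s\|_2^2:\ s\in L^2(\mathbb R^d),\ \ u^2=\Delta u+1+s\text{ has no bounded solution on }\mathbb R^d\Big\},$$
and, for $\sigma>0$,
$$\mathcal A(\sigma)=I_d\,\alpha^{d/2}\kappa^{-d/4}\,\sigma^{2-d/4}/\varepsilon^2 .$$
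The datum $(-1,0)$ is liquid, since its solution is independent of $x$ and $\kappa f^2=-1$ is impossible. Let $B_*>0$ be its amplitude $B$.

**Theorem 5.2.** *We have $0<I_d<\infty$. Fix $\lambda,\alpha,\varepsilon$ and $p>0$.*

*(i) As $\sigma\to-\infty$, $|\sigma|^{-b\gamma}B(0)\to B_*$ in $L^p$.*

*(ii) As $\sigma\to+\infty$, $\log\mathbb E[B(0)^p]\sim-\mathcal A(\sigma)$.*

*(iii) As $\sigma\to+\infty$, $B(0)<1$ with probability tending to one, and*
$$\frac{\log\log(1/B(0))}{\mathcal A(\sigma)}\to\frac1d\quad\text{in probability.}$$

*Proof.* The substitution
$$g(x,t)=|\sigma|^{1/2}\tilde g\big(\alpha^{-1/2}|\sigma|^{1/4}x,\ |\sigma|^{1/(2a)}t\big)$$
changes $(\alpha,\sigma,\varepsilon)$ into $(1,\pm1,\varepsilon\alpha^{-d/4}|\sigma|^{d/8-1})$, and $B(0)=|\sigma|^{b\gamma}\tilde B(0)$. It therefore suffices to take $\alpha=1$, $\sigma=\pm1$ and $\varepsilon\to0$.

For $\sigma=-1$, the data converge tamely to $(-1,0)$ almost surely. Corollary 4.1 and the moment bounds prove (i).

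From now on $\sigma=1$, and $X$ is the random datum. For $s\in L^2$, the bounded datum $X^s=(F^s,Z^s)=(1+\Psi*s,\Phi*s)$ represents the forcing $1+s$. Theorem 4.1 and the substitution $f(x)=\kappa^{-1/2}u(\kappa^{1/4}x)$ show that
$$I:=\inf\{\tfrac12\|s\|_2^2:\ X^s\text{ is liquid}\}=\kappa^{-d/4}I_d .$$
By (5.2), $X^s$ is liquid when $s$ is a large negative multiple of $\psi_0$. So $I<\infty$. If $\|s\|_2$ is small, then $u=(1-\Delta)^{-1}s$ satisfies $|u|\le1/2$, and hence $\kappa u^2\le u+1=\Delta u+1+s$. So $I>0$.

We use the large deviation principle for Gaussian measures on a separable Banach space [1, Section 4.9] in the following form. Let $\|\cdot\|$ be the supremum norm on a fixed compact set, let $\delta,I'>0$ and $s\in L^2$. Then
$$\liminf_{\varepsilon\to0}\varepsilon^2\log\mathbb P(\|X-X^s\|<\delta)\ge-\tfrac12\|s\|_2^2,\tag{5.3}$$
$$\limsup_{\varepsilon\to0}\varepsilon^2\log\mathbb P\big(\|X-X^{s'}\|\ge\delta\text{ whenever }\tfrac12\|s'\|_2^2\le I'\big)\le-I'.\tag{5.4}$$

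Let $\Omega_R$ be the event that $X_z\le L+(|z|-R)^+$ for all $z\in\mathbb Z^d$. By (5.1) we can fix $L$ so that, for small $\varepsilon$,
$$\mathbb P(\Omega_R^c)\le e^{-2I/\varepsilon^2}\qquad\text{for }1\le R\le e^{2I/\varepsilon^2}.\tag{5.5}$$
On $\Omega_R$, the function $c$ is bounded on $\bar D(0,R)$ by a constant independent of $R$. Constants below may depend on $L$ and on the numbers $I',I''$, but not on $R$ or $\varepsilon$.

**Claim 1.** *Let $I<I''<2I$. There is $\beta>0$ such that $\mathbb P(B(0)\ge\beta)\ge e^{-I''/\varepsilon^2}$ for small $\varepsilon$. Moreover, with $R=e^{I''/(d\varepsilon^2)}$, we have $\mathbb P(B(0)\ge e^{-CR})\to1$.*

Choose a liquid $X^s$ with $\frac12\|s\|_2^2<I''$. By Corollary 4.1, there are $\ell,\beta>0$ with the following property. If a datum and a point $z\in\mathbb Z^d$ satisfy $X_y\le L+|y-z|$ for all $y$, and
$$|X(z+\cdot)-X^s|<1/\ell\quad\text{on }\bar D(0,\ell),\tag{5.6}$$
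then $g\le H-\beta t^b$ on $\bar D(z,1/2)\times(0,\infty)$. Indeed, counterexamples with $\ell\to\infty$ and $\beta\to0$ would, after translation, converge tamely to $X^s$. Taking $z=0$, and using (5.3) and (5.5) with $R=1$, we get the first assertion.

For the second, choose at least $R^d/C$ lattice points in $D(0,R/3)$ at mutual distances greater than $2\ell+2$. The corresponding events (5.6) are independent, and by (5.3) the expected number that occur tends to infinity. So, with probability tending to one, $\Omega_R$ holds and (5.6) holds at some such $z$. Lemma 4.3 on $D(z,R/2)\subset D(0,R)$ then gives $B(0)\ge e^{-CR}$.

**Claim 2.** *Let $0<I'<I$. There are $\ell,\delta,\theta>0$ such that the following holds for $R\ge2\ell+2$. Suppose that $\Omega_R$ occurs, and that for each $z\in\ell\mathbb Z^d$ with $|z|\le2R$ there is $s_z$ with*
$$\tfrac12\|s_z\|_2^2\le I',\qquad|X-X^{s_z}|<\delta\ \text{ on }z+[-\ell,\ell]^d .$$
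*Then $B(0)\le Ce^{-\theta R}$.*

Fix $\vartheta\in(0,1)$ with $I'/\vartheta^2<I$. The data $X^{s_z/\vartheta}$ are arrested and uniformly bounded. By Theorem 4.1, their equilibria $f_z$ are uniformly bounded. The functions $v_z=\vartheta f_z-Z^{s_z}$ satisfy
$$\kappa(\vartheta f_z)^2\le\kappa\vartheta f_z^2=\Delta v_z+F^{s_z}-(1-\vartheta).$$
In particular, $v_z$, $\Delta v_z$ and $\nabla v_z$ are bounded independently of $z,\ell,\delta$.

Let $\chi_z=\chi((\cdot-z)/\ell)$ be a smooth partition of unity subordinate to the cubes, and set $u=Z+\sum\chi_zv_z$ on $\bar D(0,R)$. Then $|u-\sum\chi_z\vartheta f_z|\le\delta$. By convexity of the square,
$$\kappa u^2\le\Delta(u-Z)+F-(1-\vartheta)+C(\delta+1/\ell)\le\Delta(u-Z)+F-\eta ,$$
where $\eta=(1-\vartheta)/2$, once $\delta$ is small and $\ell$ is large.

For a large constant $M$, the function $Z+M$ is a stationary supersolution and exceeds $u+1$. The elliptic method of sub- and supersolutions gives $v$ with
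$$\kappa v^2=\Delta(v-Z)+F,\qquad u\le v\le Z+M\ \text{ in }D(0,R),\qquad v=Z+M\ \text{ on }\partial D(0,R).$$
The difference $w=v-u\ge0$ satisfies
$$2\kappa vw-\Delta w\ge\kappa(v+u)w-\Delta w\ge\eta .$$
Thus $Cw-\Delta w\ge\eta$, with $w\ge1$ on the boundary. By the maximum principle, $w$ is bounded below by a positive constant. Also $w$ and $\Delta w$ are bounded, so $\nabla w$ is bounded on $D(0,R-1)$. Consequently, for $\theta>0$ small and any $Q>0$,
$$\omega=Qw\,e^{\theta(\langle x\rangle-R)}\quad\text{satisfies}\quad\Delta\omega\le2\kappa v\omega\ \text{ on }D(0,R-1).$$

For $h=v-\omega t^b$ we obtain
$$\mathcal E[h]=\kappa v^2-2\kappa v\omega t^b\le\Delta(h-Z)+F .$$
By (3.2), $h\le g$ for $t<t_0$, with $t_0>0$ independent of $R$ and $Q$. By Lemma 4.1, a large constant $Q$ ensures $h\le g$ on $\partial D(0,R-1)$ for $t\ge t_0$. Lemma 2.2(i) gives $h\le g$. Hence $B(0)\le\omega(0)\le Ce^{-\theta R}$, and the claim is proved.

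We now conclude. By (5.4), (5.5) and stationarity, for $R\le e^{2I/\varepsilon^2}$ the hypotheses of Claim 2 fail with probability at most $CR^de^{-(I'-o(1))/\varepsilon^2}$.

Take $R=\varepsilon^{-3}$. Hölder's inequality and the uniform moment bounds give, for every $n>1$,
$$\mathbb E[B(0)^p]\le C_pe^{-p\theta/\varepsilon^3}+C_{n,p}\,e^{-(1-1/n)(I'-o(1))/\varepsilon^2}.$$
Claim 1 gives $\mathbb E[B(0)^p]\ge\beta^pe^{-I''/\varepsilon^2}$. Since $n$, $I'<I$ and $I''>I$ are arbitrary, $\varepsilon^2\log\mathbb E[B(0)^p]\to-I$.

Next take $R=e^{I_1/(d\varepsilon^2)}$ with $0<I_1<I'$. Then $B(0)\le Ce^{-\theta R}$ with probability tending to one. Together with Claim 1, this shows that $\varepsilon^2\log\log(1/B(0))\to I/d$ in probability.

Undoing the scaling proves (ii) and (iii), since the factor $\sigma^{b\gamma}$ is negligible in both. ∎

In [15], the relaxation time and the diffusion coefficient are defined through spatial averages of $B$ and $B^{1/b}$. By the ergodic theorem, they equal $\tau=(\mathbb EB(0))^{-1/b}$ and $\mathcal D=\mathbb E[B(0)^{1/b}]$. Theorems 5.1 and 5.2 therefore give the following.

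**Corollary 5.1.** *The quantities $\tau$ and $\mathcal D$ are positive and finite for every $\sigma$. As $\sigma\to-\infty$, $\tau\sim B_*^{-1/b}|\sigma|^{-\gamma}$ and $\mathcal D\tau\to1$. As $\sigma\to+\infty$,*
$$\log\tau\sim\mathcal A(\sigma)/b,\qquad\mathcal D=\tau^{-b+o(1)} .$$

**Remark 5.1.** In three dimensions, $\log\tau$ grows like $\sigma^{5/4}$. For $\lambda>1/2$ we have $b<1$, so $\mathcal D\tau\to\infty$. This proves the violation of the Stokes–Einstein relation seen numerically in [15].

**Remark 5.2.** The averages $\tau$ and $\mathcal D$ are dominated by rare liquid droplets. By Theorem 5.2(iii), a typical point relaxes far more slowly: with probability tending to one, its local relaxation time $B(0)^{-1/b}$ equals $\exp\exp\big((1/d+o(1))\mathcal A(\sigma)\big)$. The non-monotonic correlation length reported in [9,15] is not addressed here.
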